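\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}{Lemma}[subsection]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Pz}{\mathbb P}
\newcommand{\Rz}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\hth}{\widehat\vartheta}
\newcommand{\hk}{\widehat k}
\newcommand{\hV}{\widehat V}
\newcommand{\hA}{\widehat A}
\newcommand{\hs}{\widehat\sigma}

\title{A short proof of the oracle inequality for linear functionals under multiplicative measurement errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brenner Miguel, Comte and Johannes proved an oracle inequality for a data-driven spectral cut-off estimator of a linear functional in multiplicative deconvolution. We give a short proof for the same estimator, under the same moment assumption and for the same range of the penalty constant. The estimated factor of the penalty is built into the test functions. One application of an elementary exponential bound then controls the fluctuations of all estimators, the unbounded observations and the randomness of the penalty. The remainder term is explicit. As in the original proof it depends on a second moment of the signal, and we show that this dependence cannot be removed.
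\end{abstract}

{\footnotesize\noindent\emph{Keywords:} multiplicative deconvolution, Mellin transform, linear functional, Goldenshluger--Lepski method, oracle inequality.}

\section{Introduction}\label{i}

This paper concerns the data-driven estimation of a linear functional $\vartheta(f)$ of the density $f$ of a positive random variable $X$. The data are independent copies $Y_1,\dots,Y_n$ of $Y=XU$, where the positive error $U$ is independent of $X$ and has a known density $g$. Each observation therefore has the density
\[
f_Y(y)=\int_0^\infty f(x)g(y/x)x^{-1}\,dx,\qquad y>0 .
\]

A uniform error gives the multiplicative censoring model of \citet{Vardi}. For general errors, \citet{BG} estimate $f$ at a point, and \citet{BCJa} estimate it globally by a spectral cut-off in the Mellin domain. Linear functionals in the additive model are treated by \citet{BC}. In the multiplicative model, \citet{BCJ}, henceforth BCJ, select the cut-off by the method of \citet{GL}. Their main result is an oracle inequality for the selected estimator (Theorem~2.9; all numbers refer to the arXiv version). Recently \citet{JS} revisited the problem with a different penalty, which also allows for an unknown error distribution.

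We reprove the theorem of BCJ for their own selection rule. Their proof splits the empirical Mellin transform at a tuned level depending on $n$, and then needs three separate estimates. The bounded part is handled by Bernstein's inequality and an integration of both of its tail regimes. The unbounded part requires a moment bound in the Mellin domain. Finally, the estimated penalty is compared with its deterministic version on a suitable event.

Here the three estimates are replaced by one. The estimator is not split, and the two penalties are not compared on any event. We subtract from each test function a multiple, possibly zero, of the function whose empirical mean appears in the penalty. A subtraction leaves the upper envelope unchanged, and our exponential bound needs only an upper envelope. The bound therefore yields a deviation inequality in terms of the \emph{estimated} penalty directly. No concentration inequality is quoted: beyond elementary facts, the proof uses only Plancherel's identity.

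Several ingredients are known. The variance bound in Proposition~\ref{pr:basic} is that of BCJ, and the comparison \eqref{eq:GL} is the usual Goldenshluger--Lepski step. Lemma~\ref{lem:exp} rests on one-sided clipping in an exponent, a device that goes back to \citet{FN} and is used in a smooth form by \citet{Catoni}. Related maximal inequalities under moment conditions on the envelope are due to \citet{LvdG}. Putting an empirical second moment into an exponent is familiar from self-normalised sums, see \citet{PLS}. Our contribution is the choice of test functions \eqref{eq:phi}, which reduces the whole stochastic analysis to that lemma. All these ingredients are proved below.

Section~\ref{dd} recalls the estimator and states the oracle inequality. Section~\ref{rt} examines on which quantities its remainder must depend. All proofs are collected in the appendix. The minimax bounds of BCJ are separate results, which we do not revisit.

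\section{Data-driven estimation}\label{dd}

\paragraph{Mellin transform}
Fix $c\in\Rz$. Throughout we assume that
\begin{equation}\label{eq:ass}
m:=\E(Y^{8(c-1)})<\infty\qquad\text{and}\qquad
G:=\operatorname*{ess\,sup}_{x>0}\,x^{2c-1}g(x)<\infty .
\end{equation}
By independence, $\sigma:=\E(X^{2(c-1)})$ and $\mu:=\E(U^{2(c-1)})$ lie in $(0,\infty)$, and $\E(Y^{2(c-1)})=\mu\sigma$. The Mellin transform
\[
\M_c[h](t):=\int_0^\infty x^{c-1+it}h(x)\,dx,\qquad t\in\Rz,
\]
is thus defined for $h\in\{f,g,f_Y\}$, and $\E(Y^{c-1+it})=\M_c[f](t)\M_c[g](t)$. As in BCJ, we suppose that $\M_c[g]$ has no zeros.

\paragraph{Linear functional}
Let $\Psi:\Rz\to\mathbb C$ be measurable, with $\overline{\Psi(t)}=\Psi(-t)$ and $\Psi\M_c[f]\in\mathbb L^1(\Rz)$. The target and the bias bound are
\[
\vartheta(f):=\frac1{2\pi}\int_{\Rz}\Psi(-t)\M_c[f](t)\,dt,\qquad
b(k):=\int_k^\infty|\Psi(t)\M_c[f](t)|\,dt .
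\]
For instance, $\Psi(t)=x_o^{-c+it}$ gives $f(x_o)$. For suitable $c$, values of the distribution function, the survival function and the Laplace transform also have this form.

\paragraph{Estimation strategy}
For $k>0$ put
\[
\Delta(k):=\frac1{2\pi}\int_{-k}^k\Big|\frac{\Psi(t)}{\M_c[g](t)}\Big|^2dt .
\]
Whenever $\Delta(k)<\infty$, the spectral cut-off estimator is the empirical mean
\[
\hth_k:=\frac1n\sum_{j=1}^nZ_k(Y_j),\qquad
Z_k(y):=\frac1{2\pi}\int_{-k}^k\frac{\Psi(-t)}{\M_c[g](t)}\,y^{c-1+it}\,dt .
\]
The symmetry of $\Psi$ makes $Z_k$ real. We write $\vartheta_k:=\E Z_k(Y)$. The next proposition contains all that we need to know about the model.

\begin{pr}\label{pr:basic}
Let $0<k\le k'$ and $\Delta(k')<\infty$. Then
\begin{gather}
Z_k(y)^2\le \frac{k\Delta(k)}{\pi}\,y^{2(c-1)},\qquad
\E(Z_k(Y)^2)\le G\sigma\Delta(k),\label{eq:Z}\\
|\vartheta_{k'}-\vartheta_k|\le b(k)/\pi,\qquad
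|\vartheta(f)-\vartheta_k|\le b(k)/\pi .\label{eq:bias}
\end{gather}
\end{pr}

\paragraph{Choice of the cut-off}
Let $n\ge2$ and $\ell:=\log n$. The admissible cut-offs are
\[
\K_n:=\{k\in\mathbb N:\ G\Delta(k)\le n,\ k\le n^{1/2}\ell^{-2}\}=\{1,\dots,K\}.
\]
The procedure is defined when this set is non-empty, which we assume. For a constant $\chi>0$ set
\[
V(k):=\chi G\sigma\Delta(k)\frac{\ell}{n},\qquad
\hV(k):=2\chi G\hs\Delta(k)\frac{\ell}{n},\qquad
\hs:=\frac1{n\mu}\sum_{j=1}^nY_j^{2(c-1)} .
\]
Note that $\hV$ is non-decreasing and $\E\hV(k)=2V(k)$. The rule of BCJ is
\[
\hk\in\operatorname*{arg\,min}_{k\in\K_n}\big(\hA(k)+\hV(k)\big),\qquad
\hA(k):=\max_{k<k'\le K}\big((\hth_{k'}-\hth_k)^2-\hV(k')\big)_+ ,
\]
with $\hA(K):=0$.

\begin{thm}\label{thm:main}
Assume \eqref{eq:ass} and $\Psi\M_c[f]\in\mathbb L^1(\Rz)$. For every $\chi\ge72$,
\[
\E\big((\hth_{\hk}-\vartheta(f))^2\big)\le
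13\min_{k\in\K_n}\big(b(k)^2+V(k)\big)+\frac{C_2}{n},
\]
where, with a numerical constant $C$,
\[
C_2=C\sigma M,\qquad M:=1+\frac{m^2}{(G\sigma)^8}+\frac{m}{(\mu\sigma)^4}.
\]
\end{thm}

\begin{rem}
The constant $C_2$ depends neither on $\Psi$ nor on $\chi$. The hypothesis $f\in\mathbb L^2(x^{2c-1})$ of BCJ is not needed. Of the two restrictions defining $\K_n$, the proof uses only
\begin{equation}\label{eq:K}
G\Delta(K)\le n\qquad\text{and}\qquad K\ell\le\sqrt n .
\end{equation}
The second of these holds for $n\ge3$ because $\ell\ge1$. It holds for $n=2$ because then $K\le2$ and $2\log2<\sqrt2$.
\end{rem}

\section{The remainder term}\label{rt}

The statement of BCJ lists $\Psi$, $g$ and $m$ as the quantities on which $C_2$ depends. Their proof produces a constant that also depends on $\sigma$ (see their Lemma~A.2), and so does ours. For $c=1$ there is no difference, since $\sigma=m=1$. In general the list has to include $\sigma$. This is already so for point-wise density estimation under multiplicative censoring.

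\begin{pr}\label{pr:sigma}
Let $c=2$, $g=\one_{(0,1)}$ and $\Psi\equiv1$, and fix $\chi\ge72$. For all large $n$ there is a smooth density $f_n$ with compact support in $(0,\infty)$ such that $m$ does not depend on $n$ and
\[
\min_{k\in\K_n}\big(b(k)^2+V(k)\big)\lesssim\frac{(\log n)^2}{n^2},
\qquad
\E\big((\hth_{\hk}-\vartheta(f_n))^2\big)\gtrsim\frac{\log n}{n}.
\]
\end{pr}

Here $\lesssim$, $\gtrsim$ and $\asymp$ hide positive constants independent of $n$. The densities $f_n$ satisfy all hypotheses of BCJ, so no choice of $C_2$ as a function of $(\Psi,g,m)$ alone is possible. The proposition plays no part in the proof of Theorem~\ref{thm:main}.

\appendix
\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}
\numberwithin{equation}{subsection}

\subsection{Proofs of Section \ref{dd}}

\paragraph{An exponential bound}
For a function $\phi$ on $(0,\infty)$ we abbreviate $\E\phi:=\E\phi(Y)$.

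\begin{lem}\label{lem:exp}
Let $\Phi$ be a finite set of real functions with $\E\phi^2<\infty$ and $\phi\le F$ for all $\phi\in\Phi$, where $F\ge0$. Put $\varepsilon:=n\E F^8$ and
\[
T:=\max_{\phi\in\Phi}T_\phi,\qquad
T_\phi:=\sum_{j=1}^n\phi(Y_j)-n\E\phi-n\E\phi^2 .
\]
Then $\E\big((T-a)_+^2\big)\le2\big(|\Phi|e^{-a}+\varepsilon+\varepsilon^2\big)$ for every $a\in\Rz$.
\end{lem}

\begin{proof}
For $x\le1$ we have $e^x-1-x=x^2\int_0^1(1-s)e^{sx}ds\le x^2$. Hence $e^{\min(x,1)}\le1+x+x^2$ for all real $x$. Let $q:=(F-1)_+$ and $Q:=\sum_jq(Y_j)$. Since $\phi-q\le\min(\phi,1)$, independence gives
\[
\E e^{T_\phi-Q}\le(1+\E\phi+\E\phi^2)^n\,e^{-n(\E\phi+\E\phi^2)}\le1 .
\]
Because $x_+^2\le e^x$,
\[
(T-a)_+^2\le2(T-Q-a)_+^2+2Q^2\le2\sum_{\phi\in\Phi}e^{T_\phi-Q-a}+2Q^2 .
\]
Both $q$ and $q^2$ are at most $F^8$, so $\E Q^2\le n\E q^2+(n\E q)^2\le\varepsilon+\varepsilon^2$. Take expectations.
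\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:basic}]
Write $Z_k(y)=y^{c-1}h_k(y)$. The Cauchy--Schwarz inequality gives $h_k^2\le k\Delta(k)/\pi$. Plancherel's identity in the variable $\log y$ gives $\int_0^\infty h_k(y)^2y^{-1}dy=\Delta(k)$. Moreover,
\[
y^{2c-1}f_Y(y)=\int_0^\infty x^{2(c-1)}f(x)\,(y/x)^{2c-1}g(y/x)\,dx\le G\sigma .
\]
Thus $\E Z_k^2=\int_0^\infty y^{2c-1}f_Y(y)h_k(y)^2y^{-1}dy\le G\sigma\Delta(k)$, which proves \eqref{eq:Z}. By Fubini's theorem, $\vartheta_k=(2\pi)^{-1}\int_{-k}^k\Psi(-t)\M_c[f](t)\,dt$. The modulus of this integrand is even in $t$, and \eqref{eq:bias} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $\nu_k:=\hth_k-\vartheta_k$. The following lemma, proved below, is the only stochastic input.

\begin{lem}\label{lem:dev}
There is a random variable $R\ge0$ with $\E R\le C'\sigma M/n$, for a numerical constant $C'$, such that
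\[
\nu_k^2\le\tfrac16\hV(k)+R\qquad\text{for all }k\in\K_n .
\]
\end{lem}

Fix $k\in\K_n$. The definitions of $\hA$ and $\hk$ give
\begin{equation}\label{eq:GL}
(\hth_{\hk}-\hth_k)^2\le\hA(k\wedge\hk)+\hV(k\vee\hk)\le2\hA(k)+2\hV(k).
\end{equation}
For $k<k'\le K$, Lemma~\ref{lem:dev}, \eqref{eq:bias} and $\hV(k)\le\hV(k')$ yield
\[
(\hth_{k'}-\hth_k)^2\le3\nu_{k'}^2+3\nu_k^2+3b(k)^2/\pi^2\le\hV(k')+6R+3b(k)^2/\pi^2 .
\]
So $\hA(k)\le6R+3b(k)^2/\pi^2$, and therefore
\[
(\hth_{\hk}-\vartheta(f))^2\le3(\hth_{\hk}-\hth_k)^2+3\nu_k^2+\frac{3}{\pi^2}b(k)^2
\le\frac{21}{\pi^2}b(k)^2+\frac{13}2\hV(k)+39R .
\]
Take expectations, use $\E\hV(k)=2V(k)$ and minimise over $k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dev}]
If $\Delta(k)=0$ then $\nu_k=0$, so we may disregard such $k$. Put
\[
\tau_k^2:=12\,G\sigma\Delta(k)\frac{\ell}{n},\qquad
w(y):=\frac{y^{2(c-1)}}{\mu\sigma}.
\]
Then $\E w=1$ and $n^{-1}\sum_jw(Y_j)=\hs/\sigma$. Let $\Phi$ consist of the functions
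\begin{equation}\label{eq:phi}
\phi=\frac{3\ell}{n}\Big(\pm\frac{Z_k}{\tau_k}-\beta w\Big),\qquad k\in\K_n,\quad\beta\in\{0,1\}.
\end{equation}
By \eqref{eq:K} and $\ell>2/3$ we have $|\Phi|\le4K\le6\sqrt n$. The two bounds in \eqref{eq:Z}, together with $w\ge0$ and \eqref{eq:K}, give
\begin{align*}
\phi(y)&\le y^{c-1}\Big(\frac{3k\ell}{4\pi G\sigma n}\Big)^{1/2}
\le\frac{y^{c-1}}{(G\sigma\sqrt n)^{1/2}}=:F(y),\\
n\E\phi^2&\le\frac{18\ell^2}{n}\Big(\frac n{12\ell}+\E w^2\Big)=\frac{3\ell}2+\delta,
\qquad\delta:=\frac{18\ell^2}{n}\E w^2 .
\end{align*}
With $T$ as in Lemma~\ref{lem:exp}, define $D:=(T-3\ell/2)_++\delta$. Then $\sum_j\phi(Y_j)-n\E\phi\le3\ell+D$ for every $\phi\in\Phi$. After division by $3\ell$ this reads
\[
\frac{|\nu_k|}{\tau_k}+\beta\Big(1-\frac{\hs}{\sigma}\Big)\le1+\frac D{3\ell},\qquad\beta\in\{0,1\}.
\]
The two values of $\beta$ together give
\[
\frac{|\nu_k|}{\tau_k}\le\min\Big(1,\frac{\hs}{\sigma}\Big)+\frac D{3\ell}
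\le\sqrt{\frac{\hs}{\sigma}}+\frac D{3\ell}.
\]
We square this, and use $\chi\ge72$ and the bound $\tau_k^2\le12\sigma\ell$ from \eqref{eq:K}:
\[
\nu_k^2\le2\tau_k^2\frac{\hs}{\sigma}+\frac{2\tau_k^2D^2}{9\ell^2}
\le\frac{12}{\chi}\hV(k)+\frac{8\sigma D^2}{3\ell}
\le\frac16\hV(k)+4\sigma D^2 .
\]
It remains to bound the mean of $R:=4\sigma D^2$. We apply Lemma~\ref{lem:exp} with $a=3\ell/2$. Here $|\Phi|e^{-a}\le6/n$ and $\varepsilon=\rho/n$, where $\rho:=m/(G\sigma)^4$. Since $\ell^4\le5n$ and $(\E w^2)^2\le\E w^4=m/(\mu\sigma)^4$,
\[
\E D^2\le\frac{4(6+\rho+\rho^2)}{n}+2\delta^2
\le\frac1n\Big(26+6\rho^2+\frac{3240\,m}{(\mu\sigma)^4}\Big)\le\frac{3240\,M}{n}.\qedhere
\]
\end{proof}

\subsection{Proofs of Section \ref{rt}}

\begin{proof}[Proof of Proposition \ref{pr:sigma}]
We have $G=1$, $\mu=1/3$ and $\M_2[g](t)=(2+it)^{-1}$. Hence $\Delta(k)=(4k+k^3/3)/\pi$ and $K\asymp n^{1/3}$.

\emph{The densities.} Let $X_0$ have a fixed smooth density $f_0$ supported in $[1,2]$, and put $p:=\ell/n$. Let $B$ be independent of $X_0$ and take the values $1$, $\alpha_n$ and $1/n$ with probabilities $p$, $n^{-2}$ and $1-p-n^{-2}$. Choose $\alpha_n>0$ so that $\E B^8=1$. For large $n$ this means $1\le\alpha_n\le n^{1/4}$. Let $f_n$ be the density of $X=BX_0$. Then $m=\E X_0^8\,\E U^8$ does not depend on $n$, while $\E B\asymp p$ and $\sigma\asymp\E B^2\asymp p$.

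The function $\M_2[f_0]$ is integrable, and $|\M_2[f_n]|\le\E B\,|\M_2[f_0]|$. So $b(1)$, $\vartheta(f_n)$ and $\vartheta_K$ are all $O(p)$. Also $V(1)\asymp p^2$, which proves the first claim.

\emph{A rare event.} Let $I:=[e^{-1/K},e^{-1/(2K)}]$. For $y\in I$ and $u:=|\log y|$,
\[
Z_K(y)=\frac y\pi\int_0^K\big(2\cos(tu)+t\sin(tu)\big)\,dt\asymp K^2 ,
\]
because $t/(2K)\le tu\le1$ on the range of integration. Given $B$, the density of $Y$ on $I$ lies in $[1/2,1]$ if $B=1$. It is at most $1$ if $B=\alpha_n$, and it vanishes if $B=1/n$. Hence $\eta:=\Pz(Y\in I)\asymp p/K$. Let $\Omega_j$ be the event that $Y_j$ is the only observation in $I$. These events are disjoint, and since $n\eta\to0$,
\[
\sum_{j=1}^n\Pz(\Omega_j)=n\eta(1-\eta)^{n-1}\asymp\ell/K .
\]

\emph{The risk on this event.} Condition on $\Omega_j$. The observation $Y_j$ contributes $Z_K(Y_j)/n\asymp n^{-1/3}$ to $\hth_K$. The other observations are independent, with the law of $Y$ given $Y\notin I$. Under this law $Z_K$ has mean $O(|\vartheta_K|+K^2\eta)=O(pK)$ and, by \eqref{eq:Z} and \eqref{eq:K}, second moment $O(pn)$. Their total contribution to $\hth_K$ thus has second moment $O(p^2K^2+p)=O(p)$.

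Next, $\E(\hs\mid\Omega_j)\le3/n+\sigma/(1-\eta)=O(p)$. Inequality \eqref{eq:GL} with $k=K$ gives
\[
(\hth_{\hk}-\hth_K)^2\le2\hV(K)\le4\chi\ell\,\hs .
\]
Altogether, $\hth_{\hk}-\vartheta(f_n)$ differs from $Z_K(Y_j)/n$ by a variable whose conditional second moment is $O(\ell p)=o(n^{-2/3})$. Therefore
\[
\E\big((\hth_{\hk}-\vartheta(f_n))^2\big)\gtrsim n^{-2/3}\sum_{j=1}^n\Pz(\Omega_j)\asymp\frac{\ell}{n}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem[Belomestny and Goldenshluger(2020)]{BG}
D.~Belomestny and A.~Goldenshluger. Nonparametric density estimation from observations with multiplicative measurement errors. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56:36--67, 2020.

\bibitem[Brenner Miguel et~al.(2021a)]{BCJa}
S.~Brenner Miguel, F.~Comte and J.~Johannes. Spectral cut-off regularisation for density estimation under multiplicative measurement errors. \emph{Electron. J. Stat.}, 15:3551--3573, 2021a.

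\bibitem[Brenner Miguel et~al.(2021b)]{BCJ}
S.~Brenner Miguel, F.~Comte and J.~Johannes. Linear functional estimation under multiplicative measurement errors. arXiv:2111.14920, 2021b.

\bibitem[Butucea and Comte(2009)]{BC}
C.~Butucea and F.~Comte. Adaptive estimation of linear functionals in the convolution model and applications. \emph{Bernoulli}, 15:69--98, 2009.

\bibitem[Catoni(2012)]{Catoni}
O.~Catoni. Challenging the empirical mean and empirical variance: a deviation study. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 48:1148--1185, 2012.

\bibitem[de~la Pe\~na et~al.(2009)]{PLS}
V.~H. de~la Pe\~na, T.~L. Lai and Q.-M. Shao. \emph{Self-Normalized Processes}. Springer, 2009.

\bibitem[Fuk and Nagaev(1971)]{FN}
D.~Kh. Fuk and S.~V. Nagaev. Probability inequalities for sums of independent random variables. \emph{Theory Probab. Appl.}, 16:643--660, 1971.

\bibitem[Goldenshluger and Lepski(2011)]{GL}
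A.~Goldenshluger and O.~Lepski. Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. \emph{Ann. Statist.}, 39:1608--1632, 2011.

\bibitem[Johannes and Siebel(2026)]{JS}
J.~Johannes and M.~Siebel. Linear functional estimation under multiplicative measurement error with unknown error distribution. arXiv:2611.12516, 2026.

\bibitem[Lederer and van~de Geer(2014)]{LvdG}
J.~Lederer and S.~van~de Geer. New concentration inequalities for suprema of empirical processes. \emph{Bernoulli}, 20:2020--2038, 2014.

\bibitem[Vardi(1989)]{Vardi}
Y.~Vardi. Multiplicative censoring, renewal processes, deconvolution and decreasing density: nonparametric estimation. \emph{Biometrika}, 76:751--761, 1989.

\end{thebibliography}
\end{document}
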